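\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\nn}{\ensuremath{\mathcal{NN}}}
\newcommand{\rnn}{\ensuremath{\mathcal{RNN}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\poly}{\mathrm{poly}}

\title{Exact Nearest and Reverse Nearest Neighbors Search\\Below the Partition-Tree Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study exact proximity queries in nearly linear space. For $n$ points in $\R^d$, the best query times for nearest neighbors, bichromatic reverse nearest neighbors and halfspace range counting have been of the form $n^{1-\Theta(1/d)}$ since the early 1990s, and for counting this is optimal in the semigroup model. We show that on a word RAM the exponent can be made to depend on the number of bits in a point instead of on the dimension. If a point takes $c\log n$ bits, then all three problems can be solved exactly with $O(n^{1+\delta})$ space and query time $n^{1-1/c^{1+o(1)}}$, plus an output-sensitive term for reporting. In large fixed dimension this improves on partition trees whenever the coordinates have at most $(\log n)/d^{\eta}$ bits, for any fixed $\eta>0$. We also obtain query time $n^{1-1/d^{1/2+o(1)}}$ for point--hyperplane incidences with arbitrary word-size coordinates, and for halfspace counting among uniformly random real points, which is the hard instance of the semigroup lower bounds. The main tool is a linear code, built from two opposite shifts on a torus, from which a batch of inner products with a Boolean query vector can be read at about one probe per product.
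\end{abstract}

\section{Introduction}

Given a set $P$ of $n$ points in $\R^d$, a {\em Nearest Neighbor} (\nn) query asks for the point of $P$ closest to a query point $q$. A {\em Reverse Nearest Neighbors} (\rnn) query~\cite{KM00} asks for the points of $P$ that would have $q$ as their nearest neighbor. A linear scan answers both, and the basic question is how much of that scan can be avoided by a data structure of nearly linear size.

The geometric answer is to lift balls to halfspaces and use partition trees. With $m$ units of space, the points in a query halfspace can be counted in time $\tilde O(n/m^{1/d})$~\cite{Mat93,Chan12}. A nearest neighbor can be found in time $\tilde O(n/m^{1/\lceil d/2\rceil})$, and the balls containing $q$ can be reported within the same bound plus the output size~\cite{AM93,Mat92}. Monochromatic \rnn{} is easier when $d$ is fixed~\cite{CVY11}, but ball reporting is the general tool for the bichromatic version. These exponents have stood for over thirty years, and lower bounds in restricted models support them. Chazelle~\cite{Cha89} proved that $\Omega(n/(m^{1/d}\log n))$ semigroup operations are needed for slab queries among uniformly random points. There are bounds of the form $n^{1-O(1/d)}$ for halfspaces~\cite{BCP93} and for hyperplane emptiness~\cite{Eri00} as well.

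The other answer is {\em Locality-Sensitive Hashing}~\cite{IM98,AI06,ALRW17}, whose exponents ignore the dimension but depend on an approximation parameter $\e$. Arthur and Oudot~\cite{AO10} used it to answer exact \rnn{} queries in time $\tilde O(\frac1\e n^{1/(1+\Theta(\e^2))}+n^\e t_\e)$ with quadratic space, where $t_\e$ counts the {\em approximate} reverse nearest neighbors of $q$. They gave a similar bound for exact \nn, and they set as the goal a query time $\tilde O(n^\varrho+|\rnn_P(q)|)$ with $\varrho<1$. Later work on ball reporting and counting~\cite{AAP17,KP26} also pays for the points near the boundary of the range. There can be $n$ such points even when the answer is empty.

\paragraph*{Our contributions.}
We show that the partition-tree exponent can be beaten on a word RAM. Suppose that the coordinates are integers bounded by $U$, with $d\log U\le c\log n$. For any fixed $\delta>0$, we count the points in a query halfspace exactly with $O(n^{1+\delta})$ space and $\tilde O(n^{1-\gamma})$ query time, where
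\[
\gamma=\frac{\delta^2}{c}\,2^{-O(\sqrt{\log(c/\delta)})}
\]
does not depend on $d$ (Theorem~\ref{thm:main}). The same bounds hold for exact \nn{} queries and for counting monochromatic or bichromatic reverse nearest neighbors. Listing the latter takes time $\tilde O(n^{1-\gamma}+n^{2\gamma}|\rnn(q)|)$, with no approximate superset in the bound (Theorem~\ref{thm:nn}). The result covers the Hamming cube of dimension $c\log n$, which is a regime of the kind considered in~\cite{AO10}. Its main interest, however, is in large fixed dimension. With space $n^{1+\delta}$ and query time $n^{1-\gamma}$, we get the following values of $\gamma$, where $o(1)$ tends to $0$ as $d$ grows.

\begin{center}
\begin{tabular}{llcc}
query & input & previously & here\\ \hline
\nn, bichromatic \rnn, halfspace & integers up to $n^{1/d^{\eta}}$, $0<\eta<1$ & $\Theta(1/d)$ & $d^{-1+\eta-o(1)}$\\
hyperplane incidence & integers up to $n^{O(1)}$ & $\Theta(1/d)$ & $d^{-1/2-o(1)}$\\
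halfspace or slab counting & uniformly random reals & $\Theta(1/d)$ & $d^{-1/2-o(1)}$
\end{tabular}
\end{center}

The first two lines are worst-case bounds. The third concerns the very distribution on which the lower bounds of~\cite{Cha89,BCP93} are proved, so those bounds do not extend to integer weights on a RAM. To our knowledge, these are the first improvements on the $1-\Theta(1/d)$ exponent for any of these queries.

The results have two limitations. For inequalities on worst-case inputs with full-word or real coordinates we do not improve on partition trees; for real inputs we get bounds that pay for the points within distance about $n^{-1/\sqrt d}$ of the boundary. Moreover, our constants are enormous, so the improvement only appears for very large $d$ and $n$.

The outline of our method is that of Alman and Williams~\cite{AW15} (see also~\cite{AWY15,ACW16}). The data points are split into groups, and each group is replaced by a low-degree random polynomial in the bits of the query. These authors need many queries at once, because they evaluate the polynomials by fast matrix multiplication. Single queries have been handled for partial match by combinatorial means~\cite{Chan17,GGKS26}. Known algebraic data structures do not fit our setting: that of Kedlaya and Umans~\cite{KU11} needs few variables and high degree, that of Larsen and Williams~\cite{LW17} works over the Boolean semiring, and that of Alman and Vassilevska Williams~\cite{AV26} needs the list of possible query vectors to be about as small as the data.

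Our main tool (Section~\ref{sec:batch}) replaces matrix multiplication for a single query. It starts from {\em coded caching}~\cite{MN14}, in the form given by Ruzsa--Szemer\'edi graphs~\cite{RS78,STD17}, which we build from nearly orthogonal shifts in the manner of~\cite{FLN02,AMS12}. In such a scheme, each answer appears at a position that is shifted by an amount depending on the query, so the answers of two schemes cannot be added in place. We apply a second scheme that shifts them back. After that, the scheme can be applied to its own output, and a few rounds compress a long sum into one probe. Section~\ref{sec:poly} turns this into a data structure for polynomial evaluation. Section~\ref{sec:half} constructs the polynomials, using codes from number fields~\cite{Len86,Gur03} to keep the exponent independent of $n$. Section~\ref{sec:nn} treats proximity queries.

\section{Preliminaries}\label{sec:prelim}

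Section~\ref{sec:defs} states the problems, Section~\ref{sec:lift} recalls how balls become halfspaces, and Section~\ref{sec:nt} states the two outside results that we use as black boxes.

\subsection{Problem statements and notations}\label{sec:defs}

Logarithms are in base $2$, and $[k]=\{1,\dots,k\}$. We work on a randomized word RAM with words of $\Theta(\log n)$ bits. Real inputs, when present, are only handled by arithmetic operations and comparisons. The parameters $c,\delta,\gamma$ are constants, and $n$ is large enough in terms of them. Bounds on time and space may hide factors that depend on these constants, and $\tilde O$ also hides factors polylogarithmic in $n$. All other uses of $O(\cdot)$ hide absolute constants. Every integer we compute has polylogarithmically many bits. Data sets may contain repeated points.

Let $\dist(x,P)$ be the Euclidean distance from $x$ to $P$.

\begin{problem}[\nn]
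Given $q$, return a point $p\in P$ with $\|p-q\|=\dist(q,P)$.
\end{problem}

\begin{problem}[\rnn]
Each point $p\in P$ has a radius $r_p$. In the monochromatic version $r_p=\dist(p,P\setminus\{p\})$, and in the bichromatic version $r_p=\dist(p,P')$ for a second set $P'$ of at most $n$ points. Given $q$, count or report the set $\rnn(q)=\{p\in P:\|p-q\|\le r_p\}$.
\end{problem}

\begin{problem}[Halfspace counting]
Each vector $y\in P$ has an integer weight of $O(\log n)$ bits. Given $x$, return the total weight of the vectors $y\in P$ with $\ip xy>0$.
\end{problem}

Affine halfspaces are handled by adding one coordinate. For $c\ge2$ and $0<\delta\le\frac12$ we set
\begin{equation}\label{eq:gamma}
\gamma_0(c,\delta)=\frac{\delta^2}{c}\,2^{-\kappa\sqrt{\log(c/\delta)}},
\end{equation}
where $\kappa$ is a sufficiently large absolute constant.

\subsection{Reducing ball queries to halfspace queries}\label{sec:lift}

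We use the standard lifting, with the large coordinates spread out so that the number of bits grows only by a constant factor.

\begin{lem}\label{lem:lift}
Let $U\ge2$, let $p,q\in\{0,\dots,U\}^d$, and let $R_p,R_q\in\{0,\dots,dU^2\}$. There are vectors $y(p,R_p)$ and $x(q,R_q)$ in $\{-U^3,\dots,U^3\}^{3d}$ such that $\|p-q\|^2\le R_p+R_q$ if and only if $\ip xy>0$.
\end{lem}
\begin{proof}
The condition reads $2\ip pq+(R_q+1-\|q\|^2)+(R_p-\|p\|^2)>0$. Each bracket is a sum of $d$ integers of absolute value at most $2U^2\le U^3$. Call these two lists $u$ and $v$, and take $x=(2q,u,\mathbf 1)$ and $y=(p,\mathbf 1,v)$.
\end{proof}

\subsection{Two facts from number theory}\label{sec:nt}

The {\em root discriminant} of a number field of degree $h$ is the $h$-th root of the absolute value of its discriminant.

\begin{thm}[see~\cite{GS64,TV02,Gur03}]\label{thm:tower}
There is a constant $\Delta\ge1$ such that, for every $j\ge1$, some number field of degree $2^j$ has root discriminant at most $\Delta$ and is such that the prime $2$ splits completely in it.
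\end{thm}

This is the Golod--Shafarevich theorem with prescribed splitting. Take an imaginary quadratic field in which $2$ splits and sufficiently many primes ramify. Its maximal unramified $2$-extension in which the primes above $2$ split completely is infinite. That extension has subfields of every degree $2^j$, all with the same root discriminant.

\begin{thm}[see~\cite{Ban93}]\label{thm:transfer}
For every lattice of full rank in $\R^h$, the covering radius times the length of a shortest nonzero vector of the dual lattice is at most $h/2$.
\end{thm}

\section{Batched inner products}\label{sec:batch}

Let $W_1,\dots,W_a\in\Z^k$ be data vectors, and let $W\in\Z^{ak}$ be their concatenation. We want to store linear forms in $W$ so that, for any $x\in\{0,1\}^k$, the $a$ numbers $\ip x{W_\mu}$ can be recovered from barely more than $a$ stored values. Tabulating all answers achieves this with $a2^k$ values. The next theorem achieves it with $2^{k^{o(1)}}$ values in all.

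\begin{thm}\label{thm:batch}
For every $k\ge2$ there are integers $a$ and $S$, with $\log S\le2^{O(\sqrt{\log k})}$, and an integer matrix $\mathsf E$ of size $S\times ak$ with the following property. For every $x\in\{0,1\}^k$ there are a set $I(x)$ of at most $(1+\frac1k)a$ rows of $\mathsf E$ and an integer matrix $\mathsf D_x$ such that
\[
\mathsf D_x\,\mathsf E_{I(x)}\,W=\big(\ip x{W_1},\dots,\ip x{W_a}\big)\qquad\text{for all }W\in\Z^{ak}.
\]
\end{thm}

The matrix $\mathsf E$ necessarily has rank $ak$, so $ak\le S$. We will only use the theorem for constant $k$, in which case all these objects can be found in constant time. The proof relies on the following notion.

\begin{defn}\label{def:scheme}
Let $(E_x)_{x\in X}$ be a family of integer linear forms on $\Z^k$. A {\em lookup scheme} for this family has a set of $a$ {\em slots}, each slot $\mu$ holding a data vector $W_\mu\in\Z^k$, and a {\em table} of integer linear forms in $W=(W_\mu)_\mu$. The scheme has {\em width} $r$ and {\em surcharge} $\sigma$ if:
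\begin{itemize}
\item[(i)] each slot has a fixed list of at most $r$ table entries, called its {\em options};
\item[(ii)] for every $x\in X$ there is a set of at most $\sigma a$ table entries, called the {\em helpers} of $x$, such that for every slot $\mu$ the form $E_x(W_\mu)$ equals one option of $\mu$ plus an integer combination of the helpers.
\end{itemize}
\end{defn}

We write $\equiv$ for equality modulo integer combinations of the helpers. The point of the definition is that a slot depends on $x$ only through a choice among $r$ options, however large $X$ is.

\subsection{Shifts on a torus}

We first build a Ruzsa--Szemer\'edi structure whose matchings are translations of a group. The group is cut into cells by random balls, as in~\cite{AI06}.

\begin{lem}\label{lem:torus}
Let $0<\theta\le\frac1{16}$, let $m\ge96\ln\frac1\theta$ be an integer, and let $G=(\Z/m^2\Z)^m$. Let $(u_x)_{x\in X}$ be vectors in $\{-m,m\}^m$ with $\ip{u_x}{u_{x'}}\le m^3/2$ for $x\ne x'$. Then there are sets $C_x\subseteq G$ with $|C_x|\le\theta|G|$, and labelings $\lambda_x:G\setminus C_x\to[r]$ with $r=\lfloor\theta^{-75}\rfloor$, such that for all $x\ne x'$, $\mu\notin C_x$ and $\mu'\notin C_{x'}$,
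\[
\mu+u_x=\mu'+u_{x'}\ \text{ and }\ \lambda_x(\mu)=\lambda_{x'}(\mu')\quad\Longrightarrow\quad\mu'\in C_x .
\]
\end{lem}
\begin{proof}
Note that $\|u_x\|^2=m^3$. Define three radii by
\[
\rho^2=\frac{m^4}{96\ln(1/\theta)},\qquad\rho_-^2=\rho^2-\frac{m^3}{16},\qquad\rho_+^2=\rho^2+\frac{3m^3}2 .
\]
Then $m^{3/2}\le\rho\le m^2/16$, $\rho_-\ge0.96\rho$ and $\rho_+<m^2/2$. In particular, integer vectors of length at most $\rho_+$ are distinct in $G$. We also have $(\rho_-/\rho)^m\le\theta^3$ and $(\rho_+/\rho)^m\le\theta^{-72}$.

Let $V$ be the number of integer vectors of length at most $\rho$. The number of integer points in a ball of radius $R$ lies between the volumes of the balls of radii $R\pm\sqrt m/2$. For $R\ge0.96\rho$ we have $(1+\frac{\sqrt m}{2R})^m\le2$, and also $(1-\frac{\sqrt m}{2\rho})^m\ge\frac12$. So any ball of radius $R\ge0.96\rho$ contains at most $4(R/\rho)^mV$ integer points.

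Draw $h=\lceil\ln(3/\theta)|G|/V\rceil$ independent uniform {\em centers} in $G$, and note that $hV/|G|\le\ln(3/\theta)+1\le\theta^{-2}/24$. A point $\mu$ is {\em covered} if $\mu=z+v$ for some center $z$ and some integer vector $v$ of length at most $\rho$. This fails with probability at most $\theta/3$, so we can fix the centers so that at most $\theta|G|/3$ points are uncovered. For each covered $\mu$, fix one such decomposition $\mu=z(\mu)+v(\mu)$.

Call $\nu\in G$ {\em crowded} if more than $r$ centers lie within distance $\rho_+$ of it. The average number of centers within that distance is at most $4\theta^{-72}hV/|G|\le\theta^{-74}/6$. So at most $\theta|G|/6$ points are crowded.

Let $C_x$ consist of the uncovered points, the points $\mu$ for which $\mu+u_x$ is crowded, and the covered points with $|\ip{v(\mu)}{u_x}|\ge m^3/4$. In the last case, $v(\mu)$ lies within distance $\rho_-$ of $u_x/4$ or of $-u_x/4$. There are thus at most $8\theta^3hV\le\theta|G|/3$ points of this kind, and $|C_x|\le\theta|G|$.

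If $\mu\notin C_x$, then $\|v(\mu)+u_x\|^2\le\rho^2+m^3/2+m^3=\rho_+^2$. Hence $z(\mu)$ is one of the at most $r$ centers within distance $\rho_+$ of $\mu+u_x$. Let $\lambda_x(\mu)$ be its position in the list of these centers.

Under the hypotheses of the implication we get $z(\mu)=z(\mu')$. So $v(\mu)+u_x=v(\mu')+u_{x'}$ holds in $G$, and therefore in $\Z^m$. It follows that
\[
\ip{v(\mu')}{u_x}=\ip{v(\mu)}{u_x}+m^3-\ip{u_{x'}}{u_x}>m^3/4,
\]
which means that $\mu'\in C_x$.
\end{proof}

\subsection{The shift-back trick}

One application of Lemma~\ref{lem:torus} delivers the answer for slot $\mu$ at position $\mu+u_x$. This is not a lookup scheme, since the slot has as many possible positions as there are queries. We now apply the lemma a second time, on the same group, with the opposite shifts and a much smaller $\theta$.

\begin{lem}\label{lem:back}
Let $(E_x)_{x\in X}$ be any finite family of integer linear forms on $\Z^k$, and let $0<\sigma\le\frac18$. The family has a lookup scheme of surcharge $\sigma$ and width $r=\lfloor(2k/\sigma)^{6000}\rfloor$, with $a=m^{2m}$ slots and at most $3ra$ table entries, where $m=O(\log|X|+\log r)$.
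\end{lem}
\begin{proof}
Let $\theta=\sigma/(2k)$, $\theta'=\theta^{76}$ and $m=\lceil8\ln|X|+96\ln(1/\theta')\rceil$. By Hoeffding's inequality, a fixed vector of $\{-m,m\}^m$ has inner product above $m^3/2$ with at most a fraction $e^{-m/8}\le1/|X|$ of all such vectors. We can therefore choose vectors $u_x$ as in Lemma~\ref{lem:torus} greedily. Apply that lemma to $(u_x)$ and $\theta$, getting $C_x$ and $\lambda_x$ with $r_1\le\theta^{-75}$ labels. Apply it again to $(-u_x)$ and $\theta'$, getting $C'_x$ and $\lambda'_x$ with $r_2\le\theta^{-5700}$ labels.

The slots are the elements of $G$. The table contains the zero form, the coordinates of all the vectors $W_\mu$, and the forms
\begin{align*}
Y(\nu,i)&=\sum_{x'\,:\ \lambda_{x'}(\nu-u_{x'})=i}E_{x'}(W_{\nu-u_{x'}}),\\
Z(\mu,i,j)&=\sum_{x'\,:\ \lambda'_{x'}(\mu+u_{x'})=j}Y(\mu+u_{x'},i),
\end{align*}
for $\mu,\nu\in G$, $i\in[r_1]$ and $j\in[r_2]$. Each sum ranges only over those $x'$ for which the label is defined. The options of slot $\mu$ are zero and the forms $Z(\mu,i,j)$. This gives the stated width and size.

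The helpers of $x$ are the coordinates of $W_\mu$ for $\mu\in C_x$, and the forms $Y(\nu,i)$ for $\nu\in C'_x$ and $i\in[r_1]$. Their number is at most $(\theta k+\theta'r_1)a\le\sigma a$.

Fix $x$ and $\mu$. If $\mu\in C_x$, then $E_x(W_\mu)\equiv0$. Otherwise let $\nu=\mu+u_x$ and $i=\lambda_x(\mu)$. The term $x'=x$ of $Y(\nu,i)$ is $E_x(W_\mu)$. By Lemma~\ref{lem:torus}, every other term involves a slot in $C_x$. Hence $E_x(W_\mu)\equiv Y(\nu,i)$.

If $\nu\in C'_x$, then $Y(\nu,i)\equiv0$. Otherwise let $j=\lambda'_x(\nu)$. The term $x'=x$ of $Z(\mu,i,j)$ is $Y(\nu,i)$. Every other term is $Y(\nu',i)$ with $\nu'-u_{x'}=\nu-u_x$ and $\lambda'_{x'}(\nu')=j$, so $\nu'\in C'_x$ by Lemma~\ref{lem:torus}. Hence $Y(\nu,i)\equiv Z(\mu,i,j)$. In every case, $E_x(W_\mu)$ is equivalent to an option of $\mu$.
\end{proof}

\subsection{Merging sums}

A sum of $R$ terms, each chosen among $r$ options, is a family of $r^R$ forms in only $Rr$ variables. Lemma~\ref{lem:back} turns it into a single choice among polynomially many options, so the step can be repeated.

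\begin{proof}[Proof of Theorem~\ref{thm:batch}]
Let $L=\lceil\sqrt{\log k}\,\rceil$, $R=2^L$ and $\sigma=2^{-2L^2-3}$, so that $R^L\ge k$. For $j=0,\dots,L$ we build a lookup scheme for the forms $\ip x\cdot$ with $x\in\{0,1\}^{R^j}$. Denote its number of slots by $a_j$, its width by $r_j$, its surcharge by $\sigma_j$ and its table size by $S_j$. For $j=0$ we take one slot, with the two options $0$ and $W$, and no helpers.

To pass from $j$ to $j+1$, let $G$ be the set of slots that Lemma~\ref{lem:back} provides for $r_j^R$ forms on $\Z^{Rr_j}$ and surcharge $\sigma$. The new slots are the pairs $(\mu,g)$, where $\mu$ is an old slot and $g\in G$. Cut the query $x$ and each data vector into $R$ blocks of length $R^j$. For each $i\in[R]$ and $g\in G$, store a copy of the old scheme on the $i$-th blocks of the vectors $W_{\mu,g}$, where $\mu$ ranges over the old slots. Let $V^i_{\mu,g}[1],\dots,V^i_{\mu,g}[r_j]$ be the options of $\mu$ in this copy, repeating some if necessary. Modulo the helpers of all these copies,
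\[
\ip x{W_{\mu,g}}\equiv\sum_{i=1}^RV^i_{\mu,g}[c_i],
\]
where $c_i$ depends only on $\mu$ and on the $i$-th block of $x$. In particular, it does not depend on $g$.

Now, for each $\mu$, store a copy of the scheme of Lemma~\ref{lem:back}. Its data vector in slot $g$ consists of the $Rr_j$ values $V^i_{\mu,g}[\cdot]$, and its forms are the sums above, indexed by $(c_1,\dots,c_R)\in[r_j]^R$. The options of $g$ in this copy become the options of $(\mu,g)$. We obtain a lookup scheme with
\[
r_{j+1}=\lfloor(2Rr_j/\sigma)^{6000}\rfloor,\qquad\sigma_{j+1}=R\sigma_j+\sigma,\qquad a_{j+1}=a_j|G|,\qquad\frac{S_{j+1}}{a_{j+1}}\le R\frac{S_j}{a_j}+3r_{j+1}.
\]

These recurrences give $\sigma_L\le\sigma R^L\le1/k$ and $\log r_L\le2^{O(L)}$. At every step, $\log|G|=2m\log m$ with $m=O(R\log r_L)$. Hence $\log a_L$ and $\log S_L$ are at most $2^{O(L)}$. Finally, set the last $R^L-k$ coordinates to zero. Let the rows of $\mathsf E$ be the table entries, and let $I(x)$ consist of the $a_L$ chosen options and the helpers of $x$.
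\end{proof}

\section{Interlude: from batched inner products to polynomial evaluation}\label{sec:poly}

Taking tensor powers of Theorem~\ref{thm:batch}, we can evaluate many low-degree polynomials at one point. The time per polynomial is far below its number of monomials, and the space is far below the number of possible points.

\begin{thm}\label{thm:poly}
For every integer constant $t\ge2$ there is an $S$ with $\log S\le2^{O(\sqrt{\log t})}$ such that the following holds. Let $M,D\le t\ell$, and suppose we are given $g$ multilinear polynomials of degree at most $D$ in $M$ variables, with integer coefficients of $\poly(\ell)$ bits. In time and space $g\,2^{\ell/2}S^D\poly(\ell)$ we can build a data structure that evaluates all of them at any point $\xi\in\{0,1\}^M$ in time $(g+S^D)\,2^{\ell/2}\poly(\ell)$.
\end{thm}
\begin{proof}
Take $a$, $S$ and $\mathsf E$ from Theorem~\ref{thm:batch} with $k=64t^2$. Cut the variables into $B\le t\ell/(k-1)+1$ windows of $k-1$ variables, and append the constant $1$ to each window. This gives vectors $\xi^{(1)},\dots,\xi^{(B)}\in\{0,1\}^k$. Pad each monomial to degree $D$ using the constant of the first window. Every polynomial then takes the form
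\[
\sum_{j_1\le\dots\le j_D}\ip{W_{j_1\dots j_D}}{\xi^{(j_1)}\otimes\dots\otimes\xi^{(j_D)}},\qquad W_{j_1\dots j_D}\in(\Z^k)^{\otimes D}.
\]
Call $(j_1,\dots,j_D)$ a {\em profile}. The number $\Pi$ of profiles is the number of ways to write $D$ as an ordered sum of $B$ nonnegative integers, so $\Pi\le w^{-D}(1-w)^{-B}$ for any $w\in(0,1)$. With $w=1-\frac1{16t}$ we get
\[
\Pi\,(1+1/k)^D\le e^{\ell/15}\cdot16t\,e^{\ell/30}\cdot e^{\ell/128}\le16t\,2^{\ell/2}.
\]

\paragraph{Preprocessing.} Arrange the polynomials into $\lceil g/a^D\rceil$ batches, each indexed by $[a]^D$. For one batch and one profile, the coefficients form a tensor $W\in(\Z^{ak})^{\otimes D}$. We store $\mathsf E^{\otimes D}W$, which has $S^D$ entries. Applying $\mathsf E$ along one mode at a time, this takes time $S^D\poly(\ell)$.

\paragraph{Query.} For each batch and each profile, let $x_i=\xi^{(j_i)}$. We read the entries indexed by $I(x_1)\times\dots\times I(x_D)$, and we apply $\mathsf D_{x_1}\otimes\dots\otimes\mathsf D_{x_D}$ one mode at a time. The result is $\bigotimes_i(\mathsf D_{x_i}\mathsf E_{I(x_i)})\,W$, which lists the contribution of this profile to each of the $a^D$ polynomials. Every intermediate array has at most $((1+1/k)a)^D$ entries, and each entry costs a constant number of arithmetic operations. Summing over batches and profiles gives the stated time.
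\end{proof}

\section{From polynomial evaluation to halfspace counting}\label{sec:half}

This section proves our main result, in a form that returns one count per group of points.

\begin{thm}\label{thm:main}
Let $c\ge2$, $0<\delta\le\frac12$ and $0<\gamma\le\gamma_0(c,\delta)$ be constants. Let $P$ consist of at most $n$ weighted vectors in $\{-U,\dots,U\}^d$, where $U\ge2$ and $d\log U\le c\log n$. Split $P$ arbitrarily into at most $\lceil n/s\rceil$ groups of size at most $s=2^{\lceil2\gamma\log n\rceil}$. In time and space $O(n^{1+\delta})$ we can build a data structure that has the following property with probability at least $1-\frac1n$. For every $x\in\{-U,\dots,U\}^d$, it returns in time $\tilde O(n^{1-\gamma})$ the total weight, within each group, of the vectors $y$ with $\ip xy>0$.
\end{thm}

Adding up the results answers the counting query. With unit weights, scanning the groups whose count is nonzero reports the vectors in the halfspace, at an extra cost of $\tilde O(n^{2\gamma})$ per vector. The guarantee holds for all $x$ at once, so the queries may be chosen adaptively.

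\subsection{Overview of the reduction}

Let $\ell=\log s$. We represent the test $\ip xy>0$ by a random polynomial in an encoding of $x$, with error probability about $s^{-2}$. Summing over a group gives one polynomial per group, and Theorem~\ref{thm:poly} evaluates all of them in time about $(n/s)\sqrt s$.

This requires a degree $D$ for which $S^D$ is a small power of $n$. If the query has $T\ell$ bits, we achieve $D\approx\sqrt T\,\ell$, which is the usual bound for symmetric functions~\cite{AW15}. With $T\approx c/\gamma$, the condition $D\lesssim\log n$ becomes $\gamma\lesssim1/c$.

To reach that degree, we first express an inner product of long integers through sums over an alphabet of constant size. Iterated Chinese remaindering~\cite{Chen18} would lose a factor $2^{O(\log^*n)}$ in the exponent (see also~\cite{SXY26}), so we use number fields. We then add random masks, which make each of these sums concentrate around a known value, and we interpolate near that value.

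\subsection{Low-degree polynomials for inner products}

Let $\odot$ denote the coordinatewise product.

\begin{lem}\label{lem:code}
Let $T\ge2$ be a constant and let $e=\lceil\log(4T\Delta^2)\rceil$. For every $b\ge1$ there are $h=O(b\log^3T)$ and a map $\alpha:\{-2^b,\dots,2^b\}\to(\Z/2^e\Z)^h$ such that the integer $\sum_{i=1}^TX_iY_i$ is a function of the vector $\sum_{i=1}^T\alpha(X_i)\odot\alpha(Y_i)$. After a precomputation in time $2^{O(b)}$, both $\alpha$ and this function can be evaluated in time $\poly(b)$.
\end{lem}
\begin{proof}
We first show that such a map exists with $h=O(b\log T)$. Let $h$ be the least power of two with $2^h>2T4^b$. Let $K$ be a field of degree $h$ given by Theorem~\ref{thm:tower}, with ring of integers $\mathcal O$ and different $\mathfrak d$. Let $\mathfrak p$ be a prime above $2$, and let $\mathfrak a=\mathfrak p^h$. Since $2$ splits completely, we have ring isomorphisms
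\[
\mathcal O/\mathfrak a\cong\Z/2^h\Z,\qquad\mathcal O/2^e\mathcal O\cong(\Z/2^e\Z)^h .
\]
Give $K$ the Euclidean norm $\|z\|^2=\sum_\tau|\tau z|^2$, where $\tau$ ranges over the $h$ complex embeddings. The dual of the lattice $\mathfrak a$ is isometric to $(\mathfrak a\mathfrak d)^{-1}$. A nonzero element of that ideal has field norm at least $(2\Delta)^{-h}$ in absolute value, so by the AM--GM inequality its length is at least $\sqrt h/(2\Delta)$. By Theorem~\ref{thm:transfer}, every integer $X$ is therefore congruent modulo $\mathfrak a$ to some $\tilde X\in\mathcal O$ with $\|\tilde X\|\le\Delta\sqrt h$. This is the bound of~\cite{BF06}. Let $\alpha(X)=\tilde X\bmod2^e\mathcal O$.

For $z=\sum_i\tilde X_i\tilde Y_i$, the Cauchy--Schwarz inequality gives $\sum_\tau|\tau z|\le T\Delta^2h$. By AM--GM, the difference of two such elements has field norm at most $(2T\Delta^2)^h<2^{eh}$ in absolute value. If this difference lies in $2^e\mathcal O$, it must be zero. So $z\bmod2^e\mathcal O$ determines $z$. In turn, $z\bmod\mathfrak a$ gives $\sum_iX_iY_i$ modulo $2^h$, which determines this sum.

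To make the map efficient, take the shortest initial list of primes whose product exceeds $2T4^b$. By Chebyshev's estimates, its largest prime is $Q=O(b+\log T)$, and the list has $O(Q/\log Q)$ members. The sum $\sum_iX_iY_i$ is determined by the sums $\sum_i(X_i\bmod p)(Y_i\bmod p)$ for $p$ in the list, and these involve numbers of $b'=\lceil\log Q\rceil$ bits. By concatenation, a map of length $\lambda b'$ for $b'$ bits thus gives a map of length $O(\lambda b\log T)$ for $b$ bits.

After two such steps we are left with numbers of absolute value $O(\log(b+T))$. For these, a map of the length guaranteed above can be found by exhaustive search among $2^{\mathrm{polylog}(b+T)}$ candidates, and its decoding function can be tabulated.
\end{proof}

\begin{lem}\label{lem:prob}
Let $T\ge2$ be an even constant and let $\ell$ be large. Let $N,b\ge1$ satisfy $b\le6\ell$ and $Nb\le T\ell$, and let $\mathcal X=\{-2^b,\dots,2^b\}^N$. There are
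\[
D=\Theta(\ell\sqrt T\log^4T),\qquad M=O(\ell T^2\log^3T),
\]
and an encoding $\xi:\mathcal X\to\{0,1\}^M$ with the following property. Given $Y,Y'\in\mathcal X$ and a function $\Phi:\Z^2\to\{0,1\}$ computable in time $\poly(\ell)$, we can sample in time $2^{O(D\log T)}$ a multilinear polynomial $\Psi$ of degree at most $D$, with integer coefficients of $\poly(\ell)$ bits, such that for every $X\in\mathcal X$,
\[
\Pr\big\{\Psi(\xi(X))\ne\Phi(\ip XY,\ip X{Y'})\big\}\le4^{-\ell}.
\]
After the precomputation of Lemma~\ref{lem:code}, $\xi$ can be evaluated in time $\poly(\ell)$.
\end{lem}
\begin{proof}
Pad the vectors with zeros and cut the coordinates into $\lceil N/T\rceil$ packets of size $T$. Take $\alpha$, $h$ and $e$ from Lemma~\ref{lem:code}. Since $\lceil N/T\rceil b\le7\ell$, we have $\lceil N/T\rceil h=O(\ell\log^3T)$. The encoding $\xi(X)$ writes each symbol $\alpha(X_i)_j$ as a vector of $2^e=O(T)$ bits with a single $1$. This gives the bound on $M$. Any integer-valued function of one symbol is then an integer linear form in $\xi(X)$.

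For each pair $(i,j)$, draw an independent uniform mask in $\Z/2^e\Z$ and add it to $\alpha(X_i)_j\,\alpha(Y_i)_j$. For fixed $X$, the $e$ binary digits of all the results are independent fair bits, and each of them is a linear form in $\xi(X)$. For each packet, each $j$ and each digit position, add up the $T$ corresponding bits and subtract $T/2$. Do the same for $Y'$, with fresh masks.

We obtain integer affine forms $w=(w_1,\dots,w_B)$ in $\xi(X)$, where $B=2\lceil N/T\rceil he=O(\ell\log^4T)$. Given the masks, $w$ determines the vector $\sum_i\alpha(X_i)\odot\alpha(Y_i)$ of every packet, and likewise for $Y'$. By Lemma~\ref{lem:code}, the desired value of $\Phi$ therefore equals $F(w)$, where $F:\Z^B\to\{0,1\}$ is computable in time $\poly(\ell)$. We set $F=0$ wherever decoding fails.

Let $A=\sqrt{BT(B+2\ell)/2}$. For each of the $2^B$ choices of signs, Hoeffding's inequality gives
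\[
\Pr\Big\{\sum_j\pm w_j>A\Big\}\le\exp\Big(-\frac{2A^2}{BT}\Big)=\exp(-B-2\ell).
\]
Hence $\|w\|_1\le A$ except with probability $4^{-\ell}$. Choose $D=\Theta(\ell\sqrt T\log^4T)$ with $D\ge\max\{2A,B\}$.

It remains to interpolate $F$. List the integers as $z_0,z_1,z_2,\ldots=0,1,-1,2,-2,\dots$ For each vector $\mathbf i$ of $B$ nonnegative integers with sum at most $D$, consider the node $z_{\mathbf i}=(z_{i_1},\dots,z_{i_B})$ and the polynomial
\[
\beta_{\mathbf i}(w)=\prod_{j=1}^B\frac{(w_j-z_0)\cdots(w_j-z_{i_j-1})}{i_j!}.
\]
There are at most $4^D$ nodes, and they include every integer point with $\|w\|_1\le A$. Any initial segment of the list is a set of consecutive integers. So $\beta_{\mathbf i}$ is integer-valued, it equals $\pm1$ at $z_{\mathbf i}$, and it vanishes at $z_{\mathbf i'}$ unless $\mathbf i\le\mathbf i'$ coordinatewise. Solving a triangular system gives an integer combination of the $\beta_{\mathbf i}$ that agrees with $F$ at all nodes. Its coefficients are iterated finite differences of $F$, so they have absolute value at most $2^D$.

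Substitute the affine forms $w_j$ into this combination, and let $\Psi$ be the multilinear reduction of the result. It has degree at most $D$ and takes integer values of $\poly(\ell)$ bits on $\{0,1\}^M$. Its coefficients are obtained by M\"obius inversion from its values at the points of Hamming weight at most $D$. They are integers of $\poly(\ell)$ bits, and there are $2^{O(D\log T)}$ of them.
\end{proof}

\subsection{Details of the reduction}\label{sec:details}

Let $\ell=\log s=\lceil2\gamma\log n\rceil$, $T=2\lceil6c/\gamma\rceil$ and $b=\lceil\log(U+1)\rceil$. Then $db\le2c\log n\le(c/\gamma)\ell$. To each $y\in P$ we attach a random polynomial $\Psi_y$, as follows.

\paragraph{Short coordinates ($b\le\ell$).} We apply Lemma~\ref{lem:prob} with $N=d$, $X=x$ and $Y=Y'=y$, where $\Phi$ tests whether its first argument is positive.

\paragraph{Long coordinates ($b>\ell$).} Here we locate the leading digit of $z=\ip xy$, as in the reduction from threshold gates to exact threshold gates~\cite{HP10}. Let $J=\lceil b/\ell\rceil$ and $N=dJ$. Note that $N\le2c/\gamma$ is bounded by a constant. Write $x_i=\sum_{p=0}^{J-1}x_{ip}s^p$ with $|x_{ip}|<s$, and let $X=(x_{ip})\in\Z^N$. For $0\le j\le2J$, define
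\[
z_j=\sum_{i,p}x_{ip}\lfloor y_is^{p-j}\rfloor .
\]
Let $H=Ns$ and $K=2sH$. We show below that
\begin{equation}\label{eq:levels}
[z>0]=\sum_{j=0}^{2J}\ [\,0<z_j\le K\,]\cdot[\,j=0\text{ or }|z_{j-1}|>K\,].
\end{equation}
Draw a uniformly random prime $Q\in[s^5,2s^5]$, and let $Y^{(j)}$ be the vector of residues $\lfloor y_is^{p-j}\rfloor\bmod Q$. Then $\ip X{Y^{(j)}}$ is congruent to $z_j$ modulo $Q$. All entries have absolute value at most $2^{6\ell}$, and $6\ell N\le T\ell$.

For each $j$, we apply Lemma~\ref{lem:prob} to $Y^{(j)}$ and $Y^{(j-1)}$ (the second vector is irrelevant when $j=0$). The function $\Phi$ reduces its two arguments modulo $Q$ into $(-Q/2,Q/2)$, and evaluates the $j$-th term of~\eqref{eq:levels} on the results. We let $\Psi_y$ be the sum of these $2J+1$ polynomials. The encoding $\xi(X)$ depends neither on $j$ nor on $Q$.

\medskip
\noindent In both cases, the preprocessing phase consists of two steps:
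\begin{itemize}
\item[i.] For each group, sample the sum of the polynomials $\Psi_y$ of its members, multiplied by their weights. Repeat this independently $\Theta(c\log n)$ times.
\item[ii.] Store all the resulting polynomials in the data structure of Theorem~\ref{thm:poly}.
\end{itemize}
A query $x$ is answered in two steps as well:
\begin{itemize}
\item[1.] Compute $\xi(X)$, and evaluate all the stored polynomials there.
\item[2.] For each group, return the most frequent value among its repetitions.
\end{itemize}

\subsection{Correctness of the output}

\begin{lem}
Equation~\eqref{eq:levels} holds.
\end{lem}
\begin{proof}
We have $z_0=z$, and $|z_j-z/s^j|\le H$ for all $j$. If $|z_j|\le K$, then $|z_{j+1}|\le(K+H)/s+H\le4H\le K$. Moreover $|z_{2J}|\le d+H\le K$. So the indices with $|z_j|\le K$ form a nonempty final segment, and only its first index $j$ can contribute to the sum. If $j=0$, then $z_j=z$. Otherwise $|z_{j-1}|>K$, which gives $|z|/s^j>(K-H)/s\ge H$. Then $z_j$ is nonzero and has the sign of $z$.
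\end{proof}

\begin{lem}
With probability at least $1-\frac1n$, all queries are answered correctly.
\end{lem}
\begin{proof}
Fix $x$ and $y$. For short coordinates, $\Psi_y(\xi(X))$ differs from $[\ip xy>0]$ with probability at most $s^{-2}$.

For long coordinates, we must also account for the prime $Q$. If $|z_j|\le K$, then $z_j$ equals its reduction, because $Q>2K$. If $|z_j|>K$, then its reduction lies in $[-K,K]$ only when $Q$ divides one of $2K+1=\tilde O(s^2)$ nonzero integers, each with $\tilde O(1)$ bits. There are $\Omega(s^5/\ell)$ candidate primes, so this happens with probability $\tilde O(s^{-3})$. Altogether, $\Psi_y$ errs with probability at most $(2J+2)s^{-2}$.

In either case, one repetition gives the right value for a given group and a given query with probability at least $0.9$. There are at most $(2U+1)^d\le n^{3c}$ queries and at most $n$ groups. The Chernoff bound and a union bound complete the proof.
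\end{proof}

\subsection{Complexity}\label{sec:complexity}

We use Theorem~\ref{thm:poly} with $t=T^{O(1)}$, so that $\log S\le2^{O(\sqrt{\log T})}$. Hence there is an absolute constant $\kappa'$ such that $S^D$ and the time needed to sample one polynomial $\Psi_y$ are both at most $2^\Lambda$, where
\begin{equation}\label{eq:Lambda}
\Lambda=\ell\sqrt T\,2^{\kappa'\sqrt{\log T}}.
\end{equation}
Write $\gamma=\delta^22^{-w}/c$, and let $v=\sqrt{\log(c/\delta)}\ge\sqrt2$. By~\eqref{eq:gamma} we have $w\ge\kappa v$. Since $\ell\le3\gamma\log n$ and $T\le14c/\gamma$,
\[
\ell\sqrt T\le12\,\delta\,2^{-w/2}\log n,\qquad\sqrt{\log T}\le\sqrt{4v^2+w}\le3w/\sqrt\kappa .
\]
If $\kappa$ is large enough in terms of $\kappa'$, it follows that $\Lambda\le\frac\delta2\log n$.

There are $g=\tilde O(n/s)$ polynomials. Preprocessing thus takes time and space $\tilde O(n2^\Lambda)$, which is $O(n^{1+\delta})$. Since $S^D\le n^{1/4}\le n/s$, a query takes time $\tilde O((g+S^D)\sqrt s)=\tilde O(n^{1-\gamma})$. This completes the proof of Theorem~\ref{thm:main}.\qed

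\subsection{Incidences and real coordinates}

For equality tests, the restriction on the size of the coordinates disappears.

\begin{thm}\label{thm:incidence}
Let $d\ge2$, $C\ge1$ and $0<\delta\le\frac12$ be constants, and let $\gamma=\delta\,d^{-1/2}\,2^{-\kappa\sqrt{\log d}}$. Any $n$ vectors in $\Z^d$ with entries bounded by $n^C$ can be preprocessed in time and space $O(n^{1+\delta})$ so that the following holds with high probability. For every $x\in\Z^d$ with entries bounded by $n^C$, the vectors $y$ with $\ip xy=0$ can be counted in time $\tilde O(n^{1-\gamma})$.
\end{thm}
\begin{proof}
Define $\ell$, $s$ and the groups as before. Each of $\Theta(Cd\log n)$ repetitions draws a prime $Q\in[s^5,2s^5]$ and has its own instance of Theorem~\ref{thm:poly}. It applies Lemma~\ref{lem:prob} with $N=d$, $b=6\ell$, $T=6d$, $X=x\bmod Q$ and $Y=Y'=y\bmod Q$, where $\Phi$ tests whether its first argument is divisible by $Q$. A nonzero value of $\ip xy$ is divisible by $Q$ with probability $\tilde O(s^{-5})$, so correctness follows as above. By~\eqref{eq:Lambda},
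\[
\Lambda\le3\gamma\sqrt{6d}\;2^{\kappa'\sqrt{\log6d}}\log n\le\tfrac\delta2\log n
\]
when $\kappa$ is large enough. The bounds of Section~\ref{sec:complexity} therefore apply.
\end{proof}

For real inputs, we round to a grid and scan the groups that contain undecided points.

\begin{thm}\label{thm:real}
Let $d\ge2$ and $0<\delta\le\frac12$ be constants, and let $\gamma=\gamma_0(4\sqrt d,\delta)$. Any $n$ weighted points in $[0,1]^d$ can be preprocessed in time and space $O(n^{1+\delta})$ so that, with high probability, the total weight in any affine halfspace can be computed exactly in time $\tilde O(n^{1-\gamma}+n^{2\gamma}k)$. Here $k$ is the number of points within distance $5d\,n^{-1/\sqrt d}$ of the bounding hyperplane. If the points are independent and uniform in $[0,1]^d$, then with high probability every halfspace query and every slab query takes time $\tilde O(n^{1-\gamma})$.
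\end{thm}
\begin{proof}
Let $U=\lceil n^{1/\sqrt d}\rceil$. Consider the query $\ip xp\le t$, where $\|x\|=1$ and, without loss of generality, $|t|\le d$. The rounded vectors $\tilde x=\lfloor Ux\rfloor$ and $\tilde p=\lfloor Up\rfloor$ satisfy $|\ip{\tilde x}{\tilde p}-U^2\ip xp|\le2dU$.

Let $t_\pm=\lfloor U^2t\rfloor\pm2dU$. The points with $\ip{\tilde x}{\tilde p}\le t_-$ are inside the halfspace, and those with $\ip{\tilde x}{\tilde p}>t_+$ are outside. The remaining points are {\em undecided}, and they lie within distance $5d/U$ of the hyperplane.

Both tests are halfspace queries in dimension $d+1$ with entries at most $4dU^2$, and $(d+1)\log(4dU^2)\le4\sqrt d\log n$. We apply Theorem~\ref{thm:main} twice, once with the given weights and once with unit weights. A group contains an undecided point exactly when its two unit-weight counts differ. We scan these groups, and for the others we use the weighted count at $t_-$.

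The set of undecided points depends only on $(\tilde x,t_-)$, which takes polynomially many values. For each value, this set lies in a fixed slab whose intersection with the cube has volume $\tilde O(n^{-1/\sqrt d})$. For uniform points, the Chernoff bound shows that with high probability all these slabs contain $\tilde O(n^{1-1/\sqrt d})$ points. Since $3\gamma\le1/\sqrt d$, the scans then cost $\tilde O(n^{1-\gamma})$. Finally, a slab query is the difference of two halfspace queries.
\end{proof}

\section{From halfspace counting to exact \nn{} and \rnn}\label{sec:nn}

We now return to proximity queries. The monochromatic and bichromatic settings differ only in how the radii are computed.

\begin{thm}\label{thm:nn}
Let $c\ge2$, $0<\delta\le\frac12$ and $0<\gamma\le\gamma_0(9c,\delta)$ be constants. Suppose that the data and query points lie in $\{0,\dots,U\}^d$, where $U\ge2$ and $d\log U\le c\log n$. There are data structures of size $O(n^{1+\delta})$ that, with high probability, answer all of the following queries exactly:
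\begin{itemize}
\item[(i)] \nn{} queries in time $\tilde O(n^{1-\gamma})$, after $O(n^{1+\delta})$ preprocessing time;
\item[(ii)] monochromatic or bichromatic \rnn{} queries, after $\tilde O(n^{2-\gamma})$ preprocessing time, in time $\tilde O(n^{1-\gamma})$ for counting and $\tilde O(n^{1-\gamma}+n^{2\gamma}|\rnn(q)|)$ for reporting.
\end{itemize}
\end{thm}
\begin{proof}
The vectors of Lemma~\ref{lem:lift} satisfy $3d\log U^3\le9c\log n$, so Theorem~\ref{thm:main} applies to them. We use unit weights.

For (i), set $R_p=0$ for all $p$. A binary search with $\tilde O(1)$ counting queries finds the least $R_q$ for which the count is positive. We then scan one group with a positive count, in time $\tilde O(n^{2\gamma})$, and return its point closest to $q$.

For (ii), we first compute $R_p=r_p^2$ for every $p\in P$. In the bichromatic case, this takes $n$ queries to the structure of (i) built on $P'$. In the monochromatic case, we build that structure on $P$ and search for the least squared radius at which the count around $p$ is at least $2$. We then apply Theorem~\ref{thm:main} to the vectors $y(p,R_p)$. For the query $x(q,0)$, the points in the halfspace are exactly those of $\rnn(q)$.
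\end{proof}

Taking $U=n^{1/d^\eta}$ gives $c=d^{1-\eta}$, which is the first line of the table in the introduction. For real inputs we recover a bound with a condition number, in the style of~\cite{AO10}, but with a tolerance that is polynomially small in $n$.

\begin{thm}\label{thm:nnreal}
Let $d\ge2$ and $0<\delta\le\frac12$ be constants, let $\gamma=\gamma_0(18\sqrt d,\delta)$, and let $\e=\sqrt d\,n^{-1/\sqrt d}$. For data and query points in $[0,1]^d$, there are data structures of size $O(n^{1+\delta})$ that, with high probability, answer \nn{} and \rnn{} queries exactly in time $\tilde O(n^{1-\gamma}+n^{2\gamma}k)$. Here $k$ is the number of points $p\in P$ with $\|p-q\|\le\dist(q,P)+4\e$ for \nn, and with $\|p-q\|\le r_p+2\e$ for \rnn.
\end{thm}
\begin{proof}
Round all points down to the grid of step $1/U$, where $U=\lceil n^{1/\sqrt d}\rceil$. This changes each distance by at most $\e$, and $d\log U\le2\sqrt d\log n$. For \nn, find the smallest rounded distance $\tilde r$, and report the points at rounded distance at most $\tilde r+2\e$. For \rnn, precompute the true radii $r_p$ by brute force, and report the points $p$ at rounded distance at most $r_p+\e$ from $q$. Both are reporting queries covered by Lemma~\ref{lem:lift} and Theorem~\ref{thm:main}, with squared radii rounded down and capped at $dU^2$ in grid units. The reported set contains the true answer and has at most $k$ points. We finish by examining their true distances to $q$.
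\end{proof}

\section{Conclusion}

We have given exact data structures for halfspace counting and for nearest and reverse nearest neighbors, whose exponents depend on the number of bits in a point. In large fixed dimension they beat partition trees on worst-case inputs of moderate precision, on incidence queries of full precision, and on the random inputs behind the semigroup lower bounds. The gain comes from reading many sums out of a coded table, with cancellation, which those lower bounds do not allow.

The main open question is whether $n^{1-\Theta(1/d)}$ can also be beaten for inequalities on worst-case inputs with $\Theta(\log n)$ bits per coordinate. There $c=\Theta(d)$, and our exponent falls short of the classical one by a factor $d^{o(1)}$. Some dependence on $c$ is to be expected: since our preprocessing is nearly linear, an exponent $\gamma$ independent of $c$ in Theorem~\ref{thm:main} would refute the Orthogonal Vectors conjecture, which is still open (see~\cite{Chu26}).

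Our \rnn{} bound depends only on the true answer, but it still pays $n^{2\gamma}$ per reported point. This exponent can be made as small as desired by lowering $\gamma$, yet we do not reach the purely additive bound that Arthur and Oudot asked for. Finally, it would be interesting to know whether the table in Theorem~\ref{thm:batch} can be made polynomial in $k$, with constants small enough to be of use.

\end{document}
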